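\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{df}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{exa}{Example}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\BB}{\mathbb B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\sE}{\mathsf E}
\newcommand{\sT}{\mathsf T}

\title{$K$-amenability for graphs of locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
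We construct amalgamated free products of locally compact quantum groups over open
subgroups, and more generally fundamental quantum groups of countable graphs of locally
compact quantum groups. When the vertex groups are regular, we prove that the fundamental
quantum group is $K$-amenable if and only if all vertex groups are. Regularity cannot be
omitted: we give an amalgamated free product of two amenable locally compact quantum groups
which is not $K$-amenable.
\end{abstract}

Our purpose is to decide when an amalgamated free product of locally compact quantum groups is
$K$-amenable. To a countable connected graph of locally compact quantum groups $G_v$, with open
edge subgroups, we associate a locally compact quantum group $G$ (Theorem~\ref{thm:exist}). We
show that \emph{if the $G_v$ are regular, then $G$ is $K$-amenable if and only if every $G_v$
is} (Theorem~\ref{thm:main}). Regularity holds for classical groups and for compact and discrete
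quantum groups. Without it the statement is false, even for an amalgam of two amenable quantum
groups (Theorem~\ref{thm:counter}).

Cuntz \cite{Cu} defined $K$-amenability for discrete groups and showed that it is stable under
free products. Julg and Valette \cite{JV} treated locally compact groups acting on trees with
amenable stabilizers, and Pimsner \cite{Pi} allowed $K$-amenable stabilizers. On the quantum
side our starting point is the theorem of Vergnioux \cite[Thm.~3.3]{Ve}: an amalgamated free
product of two amenable discrete quantum groups is $K$-amenable. It was extended to HNN
extensions by Fima \cite{Fi} and to graphs of amenable discrete quantum groups by Fima and
Freslon \cite{FF}. The strongest result known to us is due to Fima and Germain \cite{FG1},
\cite[Cor.~5.4]{FG2} (see also \cite{Ha}), and covers finite graphs of $K$-amenable discrete
quantum groups.

All these quantum results rest on the fact that the $K$-amenability of a discrete quantum group
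can be read from the homomorphism $C^*(G)\to C^*_r(G)$ in non-equivariant $KK$-theory. This is
no longer so for general locally compact quantum groups (see the last remark of the paper), and
we work in $KK^G(\CC,\CC)$ throughout. The Julg--Valette element and its homotopy to $1$ are
adapted from \cite{Cu,Ve,FF}. The new step is to glue cycles given on the vertex groups into a
cycle for $G$, by combining Paschke duality with the technical theorem of Baaj and Skandalis.

\bigskip

The first section contains what we need about open subgroups and equivariant $KK$-theory. The
fundamental quantum group is constructed in the second one. The third section is devoted to the
quantum tree and the main theorem, and the fourth to the counterexample.

\section{Open subgroups and equivariant $KK$-theory}

Quantum groups are locally compact in the sense of \cite{KV}, with $L^2(G)$ separable. Brackets
$[\,\cdot\,]$ denote closed linear spans, and $\KK$, $\BB$ compact and adjointable operators.
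We put $S=C_0(G)\subset L^\infty(G)$. The left multiplicative unitary $W$ satisfies
$\Delta(x)=W^*(1\ot x)W$.

A representation of $G$ on a Hilbert module $\cE$ is a unitary $X\in M(\KK(\cE)\ot S)$ with
$(\id\ot\Delta)(X)=X_{12}X_{13}$. It corresponds to a non-degenerate representation $\pi$ of the
full $C^*$-algebra $C^*(G)$, given by $\pi(\omega)=(\id\ot\omega)(X)$ on the dense subalgebra
$L^1(G)$ \cite{Ku}. We often omit $\pi$, and we call $\varepsilon$ the trivial representation.
For $T\in\BB(\cE)$ and $\omega\in L^1(G)$ we write
\[
\delta(T)=X(T\ot1)X^*,\qquad \omega\cdot T=(\id\ot\omega)\delta(T).
\]
The regular representation $\Lambda=\Sigma W\Sigma$ corresponds to $\lambda:C^*(G)\to C^*_r(G)$,
which is injective on $L^1(G)$. We put $L(G)=C^*_r(G)''$. A representation is \emph{tempered} if
it factors through $\lambda$, and $G$ is \emph{amenable} if $\varepsilon$ is tempered. A tensor
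product is tempered as soon as one factor is. If $X$ acts on a Hilbert space $\cH$, then
$\Theta_X(x)=X(1\ot x)X^*$ is a normal embedding of $L(G)$ in $\BB(\cH)\ot L(G)$, with
\begin{equation}\label{eq:fell}
(\Theta_X\ot\id)(\Lambda)=\Lambda_{23}X_{13}.
\end{equation}
The coproduct of $L(G)$ is $\hat\Delta=\Theta_\Lambda$. Coproducts are ergodic: an element whose
coproduct is $x\ot1$ or $1\ot x$ is a scalar.

A \emph{point} of $G$ is a unitary $g\in L(G)$ with $\hat\Delta(g)=g\ot g$. It lifts to a unitary
multiplier of $C^*(G)$, characterized by $\Theta_X(g)=\pi(g)\ot g$. There are automorphisms of
$L^\infty(G)$, the left and right translations by $g$, which turn every representation $X$ into
$(g\ot1)X$ and $X(g\ot1)$ respectively. Their preduals are the maps $\omega\mapsto g\omega$ and
$\omega\mapsto\omega g$. In particular $(g\omega)\cdot T=g(\omega\cdot T)g^*$ and
$(\omega g)\cdot T=\omega\cdot(gTg^*)$.

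Finally $G$ is \emph{regular} if $[S\,C^*_r(G)]=\KK(L^2(G))$. Equivalently, the slices
$(\id\ot\omega)(\Sigma W)$ span a dense subspace of $\KK(L^2(G))$ \cite[Prop.~2.6]{BSV}.

\bigskip

An \emph{open subgroup} $H\subset G$ is given by a non-zero central projection
$p\in L^\infty(G)$ such that $\Delta(p)(1\ot p)=p\ot p=\Delta(p)(p\ot1)$, with
$L^\infty(H)=pL^\infty(G)$. We use the following facts from \cite{KKS,KKSS}. The projection $p$
is fixed by the unitary antipode, $C_0(H)=pS\subset S$, and the Haar weights of $H$ are the
restrictions of those of $G$. The inclusion $L^1(H)=pL^1(G)\subset L^1(G)$ extends to
non-degenerate embeddings of the algebras $C^*$, $C^*_r$ and $L$. The map $\omega\mapsto p\omega$
extends to conditional expectations $E_H$ at these three levels, the last one being normal. On
$L^2(G)$ one has $pxp=E_H(x)p$ for $x\in L(G)$.

It follows that restriction to $H$ preserves temperedness. Conversely, if $\sigma$ is a
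representation of $H$, the Stinespring dilation of $\sigma\circ E_H$ is a representation of $G$
whose restriction contains $\sigma$, and it is tempered if $\sigma$ is. For $\sigma=\varepsilon$
we get the quasi-regular representation on a space $\ell^2(G/H)$, with a cyclic $H$-invariant
unit vector $\eta$.

\begin{lem}\label{lem:open}
Let $H$ be an open subgroup of $G$, and $E=E_H$.
\begin{enumerate}
\item $E$ is faithful on $L(G)$. For every representation $X$ we have
  $(\id\ot E)\Theta_X=\Theta_XE$, and
  $(\id\ot E)\hat\Delta=\hat\Delta E=(E\ot\id)\hat\Delta$.
\item Conversely, a normal conditional expectation on $L(G)$ satisfying the last two identities
  comes from an open subgroup.
\item $G$ is regular if and only if $H$ is.
\item Let $N=\{n\in L^\infty(G)\mid\Delta(n)(1\ot p)=n\ot p\}$, let $Y$ be the quasi-regular
  representation and $y=Y(\eta\ot1)$. There is a normal unital $*$-homomorphism
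  $\rho:N\to\BB(\ell^2(G/H))$ such that $(\rho(n)\ot1)y=yn$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The identities follow from \eqref{eq:fell}, because $(E\ot\id)(\Lambda)=\Lambda(1\ot p)$ and
$p$ is central. If $E(x^*x)=0$ they give $\hat\Delta(x)(p\ot1)=0$, that is,
$(x\ot1)\Delta(p)=0$. Then $(x\ot1)\Delta(b)(x^*\ot1)=0$ for all $0\le b\le p$, and the left
invariance of the Haar weight yields $xx^*=0$.

2. The element $Z=(E\ot\id)(\Lambda)$ satisfies
$(\hat\Delta\ot\id)(Z)=Z_{23}\Lambda_{13}=\Lambda_{23}Z_{13}$. By the first equality and
ergodicity, $Z\Lambda^*=1\ot p$ for some $p\in L^\infty(G)$. By the second one $p$ is central.
Thus $E(\lambda(\omega))=\lambda(p\omega)$, and $p$ is a projection since $E^2=E$. The bimodule
property of $E$ gives the two identities required of $p$.

3. The compression of $[S\,C^*_r(G)]$ by $p$ is $[C_0(H)C^*_r(H)]$, which proves one
implication. Assume that $H$ is regular. Then $pS\,C^*_r(G)\subset[pS\,C^*_r(H)\,C^*_r(G)]$
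consists of compact operators. Let $S_0\subset S$ be the set of slices
$(\omega\ot\id)\Delta(b)$ with $b\in pS$. Since $\Delta(b)=W^*(1\ot b)W$ and
$W\in M(S\ot C^*_r(G))$, we have
\[
S_0\,C^*_r(G)\subset[C^*_r(G)\,pS\,C^*_r(G)]\subset\KK(L^2(G)).
\]
A state $\mu$ of $S$ vanishing on $S_0$ would satisfy $(\id\ot\mu)\Delta(pS)=0$, contrary to the
right invariance of the Haar weight. Hence the left ideal $[SS_0]$ equals $S$. The irreducible
$C^*$-algebra $[S\,C^*_r(G)]$ is therefore contained in $\KK(L^2(G))$, so it equals
$\KK(L^2(G))$.

4. Let $\mathcal C$ be the von Neumann algebra of those $a\in\BB(\ell^2(G/H))$ for which
$a\ot1$ commutes with $yy^*$. Then $\kappa(a)=y^*(a\ot1)y$ defines a normal unital
$*$-homomorphism $\mathcal C\to L^\infty(G)$ with $(a\ot1)y=y\kappa(a)$. It is injective because
$\eta$ is cyclic. It suffices to show that its range $N_1$ contains $N$.

We have $(\eta^*\ot1)y=p$, hence $yp=\eta\ot p$. So the projection onto $\CC\eta$ lies in
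$\mathcal C$, and its image is $p$. If $a\in\mathcal C$, then $a\ot1\ot1$ commutes with
$(\id\ot\Delta)(yy^*)=Y_{12}(yy^*)_{13}Y_{12}^*$, so that
$Y^*(a\ot1)Y\in\mathcal C\ot L^\infty(G)$. As
$\Delta\kappa(a)=y_{13}^*(Y^*(a\ot1)Y)_{12}\,y_{13}$, we get
$\Delta(N_1)\subset L^\infty(G)\ot N_1$. For such a subalgebra the co-duality theorem \cite{KS}
states that $N_1=L^\infty(G)\cap(N_1'\cap L(G)')'$.

If $x\in L(G)$ commutes with $p$, then $(x-E(x))p=0$, so $x\in L(H)$ by faithfulness. The
modular conjugation $\hat J$ of $L(G)$ implements the unitary antipode, hence commutes with $p$.
Thus $N_1'\cap L(G)'\subset\hat JL(H)\hat J$. The latter algebra is generated by the slices of
$V(1\ot p)$, where $V=(\hat J\ot\hat J)\Lambda^*(\hat J\ot\hat J)$. Since
$\Delta(n)=V(n\ot1)V^*$, it commutes with $N$. Hence $N\subset N_1$.
\end{proof}

We turn to the equivariant $KK$-theory of \cite{BS}, for coefficient algebras with trivial
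action. The Hilbert modules of this theory carry representations which are \emph{continuous},
in the sense that $(1\ot s)X(\xi\ot1)\in\cE\ot S$ for all $s\in S$ and $\xi\in\cE$. The operator
of a cycle must belong to the $C^*$-algebra $D_G(\cE)$ of those $T\in\BB(\cE)$ such that
\[
(\delta(T)-T\ot1)(1\ot S)\subset\KK(\cE)\ot S,\qquad
(1\ot S)(\delta(T)-T\ot1)\subset\KK(\cE)\ot S.
\]
As in \cite{JV,Ve}, $G$ is \emph{$K$-amenable} if $1\in KK^G(\CC,\CC)$ is the class of a cycle
whose representation is tempered. This property passes to open subgroups by restriction.

\emph{In the rest of this section $G$ is regular.} Then every representation is continuous, and
$\KK(\cE)$ is a $G$-algebra, meaning that $[\delta(\KK(\cE))(1\ot S)]=\KK(\cE)\ot S$
\cite[\S2]{NV}. The first point below is the argument used in \cite[\S5]{BSV} for weakly
continuous actions.

\begin{lem}\label{lem:weak}
Let $\cE$ carry a representation of $G$.
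\begin{enumerate}
\item For any subset $\cS\subset\BB(\cE)$, the space $\cV=[L^1(G)\cdot\cS]$ satisfies
  $[\delta(\cV)(1\ot S)]=\cV\ot S$.
\item $T\in D_G(\cE)$ if and only if $\omega\cdot T-\omega(1)T\in\KK(\cE)$ for all
  $\omega\in L^1(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Write $\KK=\KK(L^2(G))$. Regularity gives $[(1\ot\KK)W^*(S\ot1)]=S\ot\KK$
\cite[\S3]{BS2}. With $\omega$ ranging over $\BB(L^2(G))_*$ we obtain
\begin{align*}
[\delta(\cV)(1\ot S)]
&=[(\id\ot\id\ot\omega)(\KK_3W_{23}^*\,\delta(\cS)_{13}\,W_{23}S_2\KK_3)]\\
&=[(\id\ot\id\ot\omega)(\KK_3W_{23}^*S_2\,\delta(\cS)_{13}\,\KK_3)]=\cV\ot S.
\end{align*}

2. The condition is clearly necessary. Assume that it holds and that $T$ is not compact. By the
first point for $\cS=\{T\}\cup\KK(\cE)$, we can write $\delta(T)(1\ot s)=T\ot s'+k$ with
$s'\in S$ and $k\in\KK(\cE)\ot S$. Slicing by $\omega$ gives $\omega(s')=\omega(s)$, so $s'=s$.
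The same argument applies to $T^*$.
\end{proof}

We will need the following case of the \emph{technical theorem} \cite[Thm.~4.3]{BS}. Let $J_1$
be a separable $G$-algebra and $J$ an invariant ideal. Let $\cF\subset M(J_1)$ be a separable
$C^*$-subalgebra, and $J_2=\{x\in\cF\mid xJ_1\subset J\}$. Then there is $M\in M(J_1)$ with
$0\le M\le1$ and
\begin{equation}\label{eq:tech}
MJ_1,\ \ (1-M)J_2,\ \ [M,\cF]\ \subset J,\qquad
(\delta(M)-M\ot1)(1\ot S)\subset J\ot S.
\end{equation}

For $H\subset G$ open and $\cH$ a separable representation of $G$, put
$Q_H(\cH)=D_H(\cH)/\KK(\cH)$. By Lemma~\ref{lem:weak}, this is the algebra of elements $b$ of the
Calkin algebra such that $\omega\cdot b=\omega(1)b$ for all $\omega\in L^1(H)$. Let $\cU$ be the
direct sum of uncountably many copies of each separable representation of $G$, and
$\cU^t\subset\cU$ the sum of the tempered ones. We denote by $Q_H$, resp.\ $Q^t_H$, the union of
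the algebras $Q_H(\cH)$ over the separable subrepresentations $\cH$ of $\cU$, resp.\ $\cU^t$.
These are $C^*$-subalgebras of $\BB(\cU)/\KK(\cU)$.

\begin{prp}\label{prp:paschke}
If $H$ is $K$-amenable, the inclusion $Q^t_H\subset Q_H$ is an isomorphism in $K$-theory.
\end{prp}

\begin{proof}
A unitary of $Q_H(\cH)$ defines an even $H$-cycle on $\cH\oplus\cH$, and a projection defines
an odd one on $\cH$. Conversely, every separable representation of $H$ embeds in $\cU$, and in
$\cU^t$ if it is tempered. The two halves of an even cycle become isomorphic after adding a
degenerate cycle. Moreover $H$-invariant unitaries and projections are trivial in $K$-theory,
by an Eilenberg swindle. As in Paschke duality \cite[\S8.4]{HR}, $K_{1-j}(Q_H)$ is therefore
the group of $H$-cycles of degree $j$ modulo operator homotopy and degenerate cycles. Similarly
$K_{1-j}(Q_H^t)$ is the group formed in this way with tempered cycles only.

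In both cases the relation can be replaced by homotopy, tempered in the second case. This is
Kasparov's argument, in the form given in \cite{Sk}. The evaluations $C[0,1]\to\CC$ at $0$ and
$1$ are operator homotopic up to degenerate cycles, and one takes the Kasparov product of a
given homotopy $\cE$ with this operator homotopy. Equivariant Kasparov products exist and are
unique up to operator homotopy by \cite[\S5]{BS}. The representations that occur have the form
$\cE\ot_{C[0,1]}\mathcal N$ with trivial action on $\mathcal N$, so they are tempered if $\cE$
is.

Now let $h$ be a homotopy from the unit cycle to a tempered cycle $\alpha$. For any cycle $x$,
the product $h\ot x$ is a homotopy from $x$ to the tempered cycle $\alpha\ot x$. This proves
surjectivity. If $x$ is tempered and $k$ is a homotopy from $x$ to $0$, then $h\ot x$ and
$\alpha\ot k$ are tempered homotopies, from $x$ to $\alpha\ot x$ and from $\alpha\ot x$ to $0$.
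This proves injectivity.
\end{proof}

\section{Graphs of locally compact quantum groups}

We fix a countable connected graph in the sense of Serre \cite{Se}, with a non-empty set of
edges $\sE$. An edge $e$ has an origin $o(e)$, a reverse $\bar e\ne e$ and a target
$t(e)=o(\bar e)$. We also fix a maximal subtree $\sT$ and an orientation $\sE^+\subset\sE$.
Regularity is not assumed in this section.

\begin{df}
A graph of quantum groups consists of quantum groups $G_v$ indexed by the vertices, open
subgroups $G_e\subset G_{o(e)}$, and isomorphisms $\theta_e:L(G_{\bar e})\to L(G_e)$ which
preserve the coproducts and satisfy $\theta_{\bar e}=\theta_e^{-1}$.
\end{df}

We abbreviate $E_{G_e}$, $E_{G_v}$ to $E_e$, $E_v$, and keep the name $\theta_e$ for the induced
isomorphism of full $C^*$-algebras. We consider unitaries $g_e$ subject to the relations
\begin{equation}\label{eq:rel}
g_{\bar e}=g_e^*,\qquad g_e=1\ \ (e\in\sT),\qquad
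g_exg_e^*=\theta_e(x)\ \ (x\in L(G_{\bar e})).
\end{equation}
A \emph{reduced word} along a path $(e_1,\dots,e_n)$, $n\ge1$, is a product
$x_0g_{e_1}x_1\cdots g_{e_n}x_n$ whose letters $x_i$ lie in the algebras of the successive
vertices, with $E_{e_{i+1}}(x_i)=0$ whenever $e_{i+1}=\bar e_i$. Let $v$, $v'$ be two vertices.
By inserting edges of $\sT$, any product of generators can be written along a path from $v$ to
$v'$. Writing $x_i=E_{e_{i+1}}(x_i)+(x_i-E_{e_{i+1}}(x_i))$ at each backtrack, one then turns it
into a sum of reduced words from $v$ to $v'$ and, if $v=v'$, of an element of $L(G_v)$.

\begin{thm}\label{thm:exist}
There is a unique quantum group $G$, with open subgroups $G_v$ and points $g_e$, such that
\begin{enumerate}
\item the $L(G_v)$ and the $g_e$ satisfy \eqref{eq:rel} and generate $L(G)$,
\item $E_v$ vanishes on the reduced words from $v$ to $v$, for every $v$.
\end{enumerate}
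It is regular if and only if the $G_v$ are. If representations $\pi_v$ of the $G_v$ and
unitaries $U_e$ on a separable Hilbert space $\cH$ satisfy the relations \eqref{eq:rel}, with
$x\in C^*(G_{\bar e})$, then there is a representation of $G$ which extends the $\pi_v$ and maps
$g_e$ to $U_e$.
\end{thm}

We call $G$ the \emph{fundamental quantum group}. For a segment it is the amalgamated free
product $G_1*_HG_2$, and for a loop an HNN extension. By uniqueness it agrees with the usual
object in the classical case, and with those of \cite{Ve,FF} in the discrete case.

\begin{proof}
We first obtain the von Neumann algebra as a corner of an amalgamated free product, as Ueda does
for HNN extensions \cite{Ue2}. Let $M_1=\bigoplus_vL(G_v)\ot\BB(\ell^2(o^{-1}(v)))$, with matrix
units $m_{ef}$ for $o(e)=o(f)$. Let $M_0=\bigoplus_eL(G_e)\ot m_{ee}$, and
$M_2=M_0\rtimes\ZZ/2\ZZ$, where the generator $z$ acts by
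$z(x\ot m_{\bar e\bar e})z=\theta_e(x)\ot m_{ee}$. Both $M_1$ and $M_2$ have natural faithful
normal expectations onto $M_0$. The free product $M_1*_{M_0}M_2$ has a faithful normal
expectation onto $M_1$, which kills $y_0zy_1\cdots zy_n$ if $n\ge1$, $y_i\in M_1$ and
$y_1,\dots,y_{n-1}$ have zero expectation in $M_0$ \cite{Ue1}.

As $\sT$ is a maximal subtree, the $m_{ef}$ extend to a system of matrix units indexed by $\sE$
such that $m_{e\bar e}=m_{ee}z$ for $e\in\sT$. Hence $M_1*_{M_0}M_2=\cM\ot\BB(\ell^2(\sE))$,
where $\cM$ is generated by copies of the $L(G_v)$ and by the unitaries $g_e$ defined by
$m_{ee}z=g_e\ot m_{e\bar e}$. They satisfy \eqref{eq:rel}. The expectation onto $M_1$ restricts
to faithful normal expectations $E_v:\cM\to L(G_v)$. These satisfy condition~2 because, for
$o(f)=v$,
\[
x_0g_{e_1}\cdots g_{e_n}x_n\ot m_{ff}
=(x_0\ot m_{fe_1})\,z\,(x_1\ot m_{\bar e_1e_2})\,z\cdots z\,(x_n\ot m_{\bar e_nf}).
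\]
Conditions 1 and 2 determine $E_v$ on all words in the generators. Comparing the GNS
constructions of faithful normal states, we obtain uniqueness.

Let now $(\pi_v,U_e)$ be as in the statement, and let $\Theta_v:L(G_v)\to\BB(\cH)\ot L(G_v)$ be
given by \eqref{eq:fell}. The maps $\Theta_v$ and the unitaries $U_e\ot g_e$ satisfy
\eqref{eq:rel} in $\BB(\cH)\ot\cM$. By Lemma~\ref{lem:open}, $\Theta_{o(e)}$ maps $\ker E_e$
into $\ker(\id\ot E_e)$, which is the weakly closed span of $\BB(\cH)\ot\ker E_e$. So
$\id\ot E_v$ kills the images of the reduced words from $v$ to $v$. If $\phi$ is a faithful
normal state of $\BB(\cH)\ot L(G_v)$, the faithful normal states $\phi\,\Theta_vE_v$ and
$\phi\,(\id\ot E_v)$ therefore take the same values on corresponding words. Hence there is a
normal embedding $\Theta:\cM\to\BB(\cH)\ot\cM$ which extends the $\Theta_v$, maps $g_e$ to
$U_e\ot g_e$, and satisfies $(\id\ot E_v)\Theta=\Theta E_v$.

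Apply this to the representations $\lambda:C^*(G_v)\to L(G_v)\subset\cM$ and to $U_e=g_e$. We
get a coproduct $\hat\Delta$ on $\cM$, coassociative on the generators, with
$(\id\ot E_v)\hat\Delta=\hat\Delta E_v$. The same argument on the other leg gives
$(E_v\ot\id)\hat\Delta=\hat\Delta E_v$. Composing the Haar weights of $L(G_v)$ with $E_v$ thus
yields left and right invariant normal semifinite faithful weights on $\cM$. So $\cM=L(G)$ for a
locally compact quantum group $G$. By Lemma~\ref{lem:open} the $G_v$ are open in $G$, and the
assertion on regularity follows.

Finally, for general $(\pi_v,U_e)$ we have $(\id\ot\hat\Delta)\Theta=(\Theta\ot\id)\hat\Delta$,
as one checks on the generators. Hence $Z=\Lambda_{23}^*(\Theta\ot\id)(\Lambda)$ satisfies
$(\id\ot\hat\Delta\ot\id)(Z)=Z_{124}$. By ergodicity
$(\Theta\ot\id)(\Lambda)=\Lambda_{23}X_{13}$ for a unitary $X$. Applying $\Delta$ to the last
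leg shows that $X$ is a representation. It is the required one, since $\Theta_X=\Theta$.
\end{proof}

Put $A=C^*(G)$, $A_v=C^*(G_v)$ and $A_e=C^*(G_e)$. For a path $c=(e_1,\dots,e_n)$, let
$A_c\subset A$ be the closed span of the reduced words $a_0g_{e_1}\cdots a_{n-1}g_{e_n}$ with
letters $a_i\in A_{o(e_{i+1})}$. For the empty path at $v$ we put $A_c=A_v$. We define closed
subspaces $L^1_c\subset L^1(G)$ in the same way, with letters in the spaces $L^1(G_v)$. Then
$L^1_c$ is dense in $A_c$.

\begin{lem}\label{lem:words}
\begin{enumerate}
\item $L^1_c=z_cL^1(G)$ for a central projection $z_c\in L^\infty(G)$. The smallest closed
  subalgebra of $L^1(G)$ which contains the $L^1(G_v)$ and is stable under left and right
  multiplication by the $g_e$ is $L^1(G)$.
\item Let $c$, $c'$ range over the paths from $v$ to $v'$. The spaces $A_cA_{v'}$ span a dense
  subspace of $A$. For $w\in A_c$ and $w'\in A_{c'}$, the element $E_{v'}(w^*w')$ is zero if
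  $c\ne c'$, and lies in $A_{\bar e_n}$ if $c=c'=(e_1,\dots,e_n)$ with $n\ge1$.
\item If $G$ is regular, an operator which lies in every $D_{G_v}(\cE)$ and commutes with the
  $g_e$ modulo $\KK(\cE)$ lies in $D_G(\cE)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Consider the subspaces $zL^1(G)$, with $z$ a central projection. This class contains
$L^1(G_v)$ and $L^1(G_{o(e)})\cap\ker E_e$. It is stable under closed sums and under
translation by points. It is also stable under closed spans of products, because the annihilator
of $(zL^1(G))(z'L^1(G))$ is the kernel of the normal homomorphism
$x\mapsto\Delta(x)(z\ot z')$. So it contains $L^1_c$, as well as the subalgebra of the
statement, say $zL^1(G)$.

As $zL^1(G)$ is an algebra, $\Delta(1-z)(z\ot z)=0$, that is, $(1\ot(1-z))W(z\ot z)=0$. Hence
$zL^2(G)$ is invariant under $\lambda(zL^1(G))$, which is weakly dense in $L(G)$. Thus
$\Delta(z)=1\ot z$, and $z=1$.

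2. The density follows from the first point and the reduction of words. Since $\lambda$ is
injective on $L^1(G)$, the relations \eqref{eq:rel} and the vanishing of $E_{v'}$ on reduced
words hold in $A$ for letters in $L^1$. By continuity they hold for all letters.

If exactly one of the paths is empty, or if their first edges differ, $w^*w'$ is a reduced word.
If both start with $e_1$, split the middle letter $a_0^*a'_0$ along $E_{e_1}$. The centered part
gives a reduced word. The other part gives $g_{e_1}^*E_{e_1}(a_0^*a_0')g_{e_1}\in A_{\bar e_1}$,
which we absorb into an adjacent letter if there is one. We conclude by induction on the length.

3. The functionals $\omega$ such that $\omega\cdot T-\omega(1)T$ is compact form a closed
subalgebra of $L^1(G)$. Apply the first point and Lemma~\ref{lem:weak}.
\end{proof}

\section{The quantum tree and $K$-amenability}

In this section $G$ is the fundamental quantum group of a graph of \emph{regular} quantum
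groups. The spaces of vertices and edges of its quantum tree are
\[
\cK_0=\bigoplus_v\ell^2(G/G_v),\qquad\cK_1=\bigoplus_{e\in\sE^+}\ell^2(G/G_e),
\]
with base vectors $\eta_v$ and $\eta_e$. Let $Y$ be the representation of $G$ on
$\cK=\cK_0\oplus\cK_1$. For $e\in\sE^+$ we put $\eta_{\bar e}=g_e^*\eta_e$. Then, for every edge
$e$ and $x\in A$, we have $\eta_e=g_e\eta_{\bar e}$ and
$\langle\eta_e,x\eta_e\rangle=\varepsilon E_e(x)$. The vectors $\eta_{o(e)}$ and
$g_e\eta_{t(e)}$ are orthonormal and $G_e$-invariant. Let $\sigma_e\in\BB(\cK_0)$ be the
symmetry which exchanges them and fixes their orthogonal complement.

\begin{lem}\label{lem:tree}
Let $v$ be a vertex, and let $c=(e_1,\dots,e_n)$ range over the non-empty paths starting at $v$.
\begin{enumerate}
\item We have $\cK_0=\CC\eta_v\oplus\bigoplus_c[A_c\eta_{t(e_n)}]$ and
  $\cK_1=\bigoplus_c[A_c\eta_{\bar e_n}]$. The formulas
  \[
  \tilde\Phi_v(\eta_v)=1\in\CC,\qquad
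  \tilde\Phi_v(w\eta_{t(e_n)})=w\eta_{\bar e_n}\quad(w\in A_c)
  \]
  define a unitary $\tilde\Phi_v:\cK_0\to\cK_1\oplus\CC$.
\item Let $\chi_v\in\BB(\cK_1)$ be the projection onto the summands with $e_n\in\sE^+$, and let
  $G$ act trivially on $\CC$. Then $\tilde\Phi_v$ and $\chi_v$ are $G_v$-equivariant. For every
  edge $e$ we have $g_e\tilde\Phi_{t(e)}g_e^*=\tilde\Phi_{o(e)}\sigma_e$, and
  $g_e\chi_{t(e)}g_e^*-\chi_{o(e)}$ has rank at most one.
\end{enumerate}
\end{lem}

\begin{proof}
1. Lemma~\ref{lem:words} gives the decomposition of $\cK_0$ and the equality
$\|w\eta_{t(e_n)}\|=\|w\eta_{\bar e_n}\|$. It also gives the orthogonality in $\cK_1$ for
distinct paths with the same last edge.

Assume that $c$ ends with $e$ and $c'=(c'',\bar e)$. Take $w\in A_c$ and a word
$w'=w''ag_{\bar e}\in A_{c'}$, with $w''\in A_{c''}$. Then
\[
\langle w\eta_{\bar e},w'\eta_e\rangle=\varepsilon E_{\bar e}\big(E_{t(e)}(w^*w'')\,a\big).
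\]
This is zero if $c''\ne c$. It is also zero if $c''=c$, for then
$E_{t(e)}(w^*w'')\in A_{\bar e}$ and $E_{\bar e}(a)=0$. In the remaining cases the vectors lie
in different summands of $\cK_1$.

The vectors $wa\eta_e=wag_e\eta_{\bar e}$, where $c$ is a possibly empty path from $v$ to
$o(e)$, $w\in A_c$ and $a\in A_{o(e)}$, are total in $\cK_1$. We have $wag_e\in A_{(c,e)}$ if
$c$ does not end with $\bar e$, or if $E_e(a)=0$. If $c$ ends with $\bar e$ and $a\in A_e$, the
vector is a multiple of $w\eta_e$, which lies in the summand of $c$.

2. Equivariance holds because $A_vA_c\subset A_c$. Let $w=a_0g_{e_1}\cdots g_{e_n}$ be a reduced
word starting at $t(e)$. If $e_1\ne\bar e$ or $E_{\bar e}(a_0)=0$, then $g_ew\in A_{(e,c)}$. If
$e_1=\bar e$, $a_0\in A_{\bar e}$ and $n\ge2$, then $g_ew\in A_{(e_2,\dots,e_n)}$. In both cases
the last edge is unchanged, and $g_ew\eta_{t(e_n)}$ is orthogonal to $\eta_{o(e)}$ and
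$g_e\eta_{t(e)}$. So the operators to be compared agree on $g_ew\eta_{t(e_n)}$, resp.\
$g_ew\eta_{\bar e_n}$.

Only $\eta_{o(e)}$, $g_e\eta_{t(e)}\in\cK_0$ and $\eta_e\in\cK_1$ remain. The first two vectors
are sent to $1$, $\eta_e$ by $\tilde\Phi_{o(e)}$, and to $\eta_e$, $1$ by
$g_e\tilde\Phi_{t(e)}g_e^*$.
\end{proof}

\begin{df}
Fix a vertex $v_0$. The Julg--Valette operator $\Phi:\cK_0\to\cK_1$ is the first component of
$\tilde\Phi_{v_0}$. On $\cK$ we put $\chi=0\oplus\chi_{v_0}$ and
$\Omega=\left(\begin{smallmatrix}0&-\Phi^*\\ \Phi&0\end{smallmatrix}\right)$.
\end{df}

\begin{prp}\label{prp:gamma}
The operators $\Omega$ and $\chi$ belong to $D_G(\cK)$. The class $\gamma\in KK^G(\CC,\CC)$
defined by $\Phi$ is equal to $1$.
\end{prp}

\begin{proof}
Applying Lemma~\ref{lem:tree} along $\sT$, we see that $\tilde\Phi_v$ and $\chi_v$ do not depend
on $v$ modulo compact operators. The first assertion then follows from Lemma~\ref{lem:tree} and
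point~3 of Lemma~\ref{lem:words}.

Let $\pi$ be the representation on $\cK_0$. For $e\in\sE^+$, choose a continuous path of
unitaries $\sigma_e(r)$, $r\in[0,1]$, from $1$ to $\sigma_e$, which act trivially on the
orthogonal complement of $\eta_{o(e)}$ and $g_e\eta_{t(e)}$. They commute with $\pi(A_e)$. Put
$U_e(r)=\sigma_e(r)\pi(g_e)$ and $U_{\bar e}(r)=U_e(r)^*$. Let $C_v(r)\in1+\KK(\cK_0)$ be the
product of the $U_e(r)$ along the geodesic of $\sT$ from $v_0$ to $v$.
Theorem~\ref{thm:exist} provides representations $\pi^r$ of $G$ with
\[
\pi^r(a)=C_v(r)\pi(a)C_v(r)^*\quad(a\in A_v),\qquad
\pi^r(g_e)=C_{o(e)}(r)U_e(r)C_{t(e)}(r)^*.
\]
The map $r\mapsto\pi^r(a)$ is norm continuous for words $a$, hence for all $a\in A$. So we have
a representation on $C[0,1]\ot\cK_0$.

The operator $\tilde\Phi_vC_v(r)^*$ is a norm continuous compact perturbation of
$\tilde\Phi_{v_0}$, and it is $G_v$-equivariant for $\pi^r$. Moreover $\pi^r(g_e)-\pi(g_e)$ is
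compact. By Lemma~\ref{lem:words}, the constant operator $\tilde\Phi_{v_0}$ therefore defines a
homotopy of cycles. At $r=0$ its class is $\gamma-1$. At $r=1$, Lemma~\ref{lem:tree} gives
$\tilde\Phi_{o(e)}U_e(1)=g_e\tilde\Phi_{t(e)}$, whence $\tilde\Phi_{v_0}C_v(1)=\tilde\Phi_v$.
Thus $\tilde\Phi_{v_0}$ intertwines $\pi^1$ with the representation on $\cK_1\oplus\CC$, and the
cycle is degenerate.
\end{proof}

If the $G_v$ are amenable, $\cK$ is tempered and this already shows that $G$ is $K$-amenable. In
the general case we have to spread over the tree operators which are only almost invariant under
a vertex or edge group.

Let $\cH$ be a separable representation of $G$. Let $\tilde B\subset\BB(\cH)$ be a separable
unital $C^*$-algebra containing $\KK(\cH)$, such that
$[\delta(\tilde B)(1\ot S)]=\tilde B\ot S$. Then $\delta$ descends to $B=\tilde B/\KK(\cH)$. For
$H$ open we put $B^H=B\cap Q_H(\cH)$. Equivalently, $b\in B^H$ if $\delta(b)(1\ot p)=b\ot p$. We
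let $G$ act on the Hilbert $B$-module $\cK\ot B$ and on its operators by
\[
\delta(\xi)=Y_{13}(\id\ot\delta)(\xi),\qquad\delta(T)=Y_{13}(\id\ot\delta)(T)Y_{13}^*.
\]
Since $Y$ is continuous, $\omega\cdot\xi=(\id\ot\id\ot\omega)\delta(\xi)$ belongs to $\cK\ot B$.
Note that $\omega\cdot(\zeta\ot1)=\omega\zeta\ot1$ for $\zeta\in\cK$.

\begin{lem}\label{lem:spread}
\begin{enumerate}
\item Let $i$ be a vertex or an element of $\sE^+$. There is a unital $*$-homomorphism
  $j_i:B^{G_i}\to\BB(\ell^2(G/G_i)\ot B)$, with $G$-invariant values, such that
  \begin{equation}\label{eq:j}
  j_i(b)(\omega\eta_i\ot1)=\omega\cdot(\eta_i\ot b)\qquad(\omega\in L^1(G)).
  \end{equation}
  If $b\in B^G$, then $j_i(b)=1\ot b$.
\item Let $b_v\in B^{G_v}$ and $b_e\in B^{G_e}$, $e\in\sE^+$, be bounded families. Then
  $\chi\ot1$ commutes with $\bigoplus_ej_e(b_e)$. Omitting the factors ``$\ot1$'', we have
  \[
  \Phi\,\bigoplus_vj_v(b_v)=\Big((1-\chi)\bigoplus_ej_e(b_{o(e)})
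  +\chi\bigoplus_ej_e(g_eb_{t(e)}g_e^*)\Big)\,\Phi.
  \]
\end{enumerate}
\end{lem}

\begin{proof}
1. We use Lemma~\ref{lem:open} with $H=G_i$, and represent $B$ faithfully on a Hilbert space
$\mathcal L$. For $b\in B^H$ we have
\[
(\id\ot\Delta)\delta(b)\,(1\ot1\ot p)=(\delta\ot\id)(b\ot p)=\delta(b)\ot p,
\]
so $\delta(b)\in\BB(\mathcal L)\ot N$. Put $j_i(b)=(\rho\ot\id)(\delta(b)_{21})$. This is a
unital $*$-homomorphism, and $j_i(b)_{12}\,y_{13}=y_{13}\,\delta(b)_{23}$. Slicing the last leg
gives \eqref{eq:j}. In particular $j_i(b)$ and its adjoint preserve the module
$\ell^2(G/G_i)\ot B$, and $j_i(b)=1\ot b$ if $b$ is invariant.

By \eqref{eq:j}, $j_i(b)(\omega\cdot\xi)=\omega\cdot(j_i(b)\xi)$ for all $\xi=\zeta\ot1$. So
$\delta(j_i(b))-j_i(b)\ot1$ kills $\delta(\zeta\ot1)=Y_{13}(\zeta\ot1\ot1)$ for every $\zeta$,
hence is zero.

2. Put $b_{\bar e}=g_e^*b_eg_e$ for $e\in\sE^+$. Replacing $\omega$ by $\omega g_e^*$ in
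\eqref{eq:j}, we see that $\bigoplus_ej_e(b_e)$ maps $\omega\eta_f\ot1$ to
$\omega\cdot(\eta_f\ot b_f)$, for an edge $f$ of either orientation.

Let $c=(e_1,\dots,e_n)$ be a path from $v_0$ to $v$, and $f=\bar e_n$. Put $\epsilon_c=1$ if
$e_n\in\sE^+$, and $\epsilon_c=0$ otherwise. For all $\omega\in L^1_c=z_cL^1(G)$ we have
$\Phi\,\omega\eta_v=\omega\eta_f$ and $\chi\,\omega\eta_f=\epsilon_c\,\omega\eta_f$. This means
that
\[
(\Phi\ot1)Y(\eta_v\ot z_c)=Y(\eta_f\ot z_c),\qquad
(\chi\ot1)Y(\eta_f\ot z_c)=\epsilon_c\,Y(\eta_f\ot z_c).
\]
As $z_c$ is central, it follows that for $\omega\in L^1_c$ and any $b\in B$,
\[
\Phi\big(\omega\cdot(\eta_v\ot b)\big)=\omega\cdot(\eta_f\ot b),\qquad
\chi\big(\omega\cdot(\eta_f\ot b)\big)=\epsilon_c\;\omega\cdot(\eta_f\ot b).
\]
The second identity gives the commutation with $\chi$ on the generating vectors
$\omega\eta_f\ot1$. By the first one, the left-hand side of the formula to be proved maps
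$\omega\eta_v\ot1$ to $\omega\cdot(\eta_f\ot b_v)$. So does the right-hand side: if
$\epsilon_c=0$ use $o(f)=v$, and if $\epsilon_c=1$ use
$g_{e_n}^*(g_{e_n}b_vg_{e_n}^*)g_{e_n}=b_v$. Finally, both sides kill $\eta_{v_0}\ot1$.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be the fundamental quantum group of a countable connected graph of regular locally
compact quantum groups $G_v$. Then $G$ is $K$-amenable if and only if every $G_v$ is
$K$-amenable.
\end{thm}

\begin{proof}
The condition is necessary because the $G_v$ are open in $G$. Assume that it holds. Then the
$G_e$ are $K$-amenable too.

\smallskip\emph{Step 1: a Mayer--Vietoris argument.} Let $R$ be the $C^*$-algebra of pairs $u$
formed by an element $(u_v)\in\prod_vQ_{G_v}$ and a continuous path
$m\mapsto(u_e(m))\in\prod_{e\in\sE^+}Q_{G_e}$, $m\in[0,1]$, such that
\[
u_e(0)=u_{o(e)},\qquad u_e(1)=g_eu_{t(e)}g_e^*.
\]
Define $R^t$ and $R(\cH)$ in the same way from the algebras $Q^t_H$ and $Q_H(\cH)$. We have an
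extension
\[
0\to C_0\big((0,1),\textstyle\prod_eQ_{G_e}\big)\to R\to\prod_vQ_{G_v}\to0,
\]
and a similar one for $R^t$. Equivariant isomorphisms $\cU^n\simeq\cU$ and
$(\cU^t)^n\simeq\cU^t$ show that the algebras $Q_H$ and $Q_H^t$ are quasi-stable: in the
multipliers of their matrix algebras, the unit is equivalent to the first matrix unit.
$K$-theory commutes with products of such algebras \cite[Prop.~2.7.12]{WY}. By
Proposition~\ref{prp:paschke} and the five lemma, $K_1(R^t)\to K_1(R)$ is an isomorphism.

Let $\cH_0\subset\cU$ be a copy of $\ell^2(\mathbb N)$ with trivial action, and $\tau$ the
backward shift on $\cH_0$. It defines a constant unitary of $R(\cH_0)$. Its class in $K_1(R)$
comes from a unitary $u'\in R(\cH_1)$, with $\cH_1\subset\cU^t$ separable. Hence there are a
separable representation $\cH$ containing $\cH_0$ and $\cH_1$, and a continuous path of
unitaries $u^r\in R(\cH)$ with
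\[
u^0=\tau\oplus1\ \text{ on }\cH_0\oplus\cH_0^\perp,\qquad
u^1=u'\oplus1\ \text{ on }\cH_1\oplus\cH_1^\perp.
\]

Let $\cS\subset\BB(\cH)$ be the separable self-adjoint set consisting of $1$, $\KK(\cH)$, the
projections $P_0$, $P_1$ onto $\cH_0$, $\cH_1$, and all lifts of the $u^r_v$, $u^r_e(m)$ and
their adjoints. Let $\tilde B$ be the $C^*$-algebra generated by $[L^1(G)\cdot\cS]$. By
Lemma~\ref{lem:weak}, $[\delta(\tilde B)(1\ot S)]=\tilde B\ot S$. Each $T\in\cS$ lies in
$D_H(\cH)$ for some open $H$, so it is a compact perturbation of $\omega\cdot T$ for any state
$\omega\in L^1(H)$. Thus $\cS\subset\tilde B$, and we can apply Lemma~\ref{lem:spread}.

\smallskip\emph{Step 2: sliding along the edges.} We drop $r$ from the notation, all
constructions being norm continuous in $r$. On $\cK_0\ot B$ and $\cK_1\ot B$ put
\[
a_0=\bigoplus_vj_v(u_v),\qquad
a_1(m)=(1-\chi)\bigoplus_ej_e(u_e(0))+\chi\bigoplus_ej_e(u_e(m)).
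\]
By Lemma~\ref{lem:spread} these operators are unitary, $a_0$ and $a_1(0)$ are invariant, and
$a_1(1)\Phi=\Phi a_0$. Let $\vartheta(m)=\pi\max(0,m-\frac12)$, and define on $\cK\ot B$
\[
T(m)=\cos\vartheta(m)\begin{pmatrix}a_0&0\\0&a_1(\min(1,2m))^*\end{pmatrix}
+\sin\vartheta(m)\;\Omega\ot1.
\]
We call \emph{defects} of $T$ the paths $T^*T-1$, $TT^*-1$ and $\omega\cdot T-\omega(1)T$. They
vanish at $m=0$, and they take values in $\KK(\cK)\ot B$. Indeed, in the first two the cross
terms cancel because $a_1(1)\Phi=\Phi a_0$, and $\Omega$ is unitary up to a projection of rank
one. For the last ones we use $\chi,\Omega\in D_G(\cK)$.

\smallskip\emph{Step 3: gluing.} Let $G$ act on $\cK\ot\cH$ by $Y_{13}X_{23}$, where $X$ is the
representation on $\cH$. Then $J_1=\KK(\cK)\ot\tilde B$ is a separable $G$-algebra, with
invariant ideal $J=\KK(\cK\ot\cH)$. The homomorphism $M(J_1)\to\BB(\cK\ot B)$ is onto, by the
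non-commutative Tietze theorem, and it commutes with the action of $L^1(G)$. We lift $T$ to a map
$\tilde T$ with values in $M(J_1)$, continuous in $(r,m)$, with $\tilde T(1)=\Omega\ot1$.

Choose a separable $C^*$-algebra $\cF\subset M(J_1)$, stable under $L^1(G)$, which contains
$J_1$, $1\ot\tilde B$, the projections onto $\cK_i\ot\cH$ and the values of $\tilde T$. Take
$J_2$ and $M$ as in \eqref{eq:tech}. Then $f\ot x\mapsto f(M)x$ defines a unital
$*$-homomorphism
\[
\Psi:C([0,1],\cF)\to\BB(\cK\ot\cH)/J.
\]
It vanishes on the ideal $C_0((0,1],J_1)+C_0([0,1),J_2)$, which consists of the paths $d$ such
that
\[
d(0)\in J_2,\qquad d(1)\in J_1,\qquad d(m)\in J_1+J_2\ \text{ for all }m.
\]
By Step~2, the defects of $\tilde T$ belong to this ideal. Moreover $\Psi$ commutes with the
action of $L^1(G)$. Indeed $f(M)\in D_G(\cK\ot\cH)$, so that for $s\in S$,
\[
(1\ot s)\,\delta(f(M)x)\equiv(f(M)\ot s)\,\delta(x)\pmod{J\ot S}.
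\]
By Lemma~\ref{lem:weak}, $F^r=\Psi(\tilde T^r)$ is therefore a continuous path of unitaries in
$Q_G(\cK\ot\cH)$. In particular $F^0$ and $F^1$ define the same element of $KK^G(\CC,\CC)$.

\smallskip\emph{Step 4: the endpoints.} The unitary $F^r$ does not change if we use another
lift with values in $\cF$ and the same value at $m=1$. For $r=0,1$ the projection $P_r$ is
invariant and commutes with $u^r$. So $1\ot P_r$ commutes with $T^r$, hence with $F^r$, and
$F^r$ splits into two blocks.

On $\cK\ot\cH_r^\perp$ we have $F^r=\cos\vartheta(M)+\sin\vartheta(M)\,\Omega\ot1$. Replacing
$\vartheta$ by $t\vartheta$, $t\in[0,1]$, connects this block to $1$ through invariant
unitaries, so its class is $0$. On $\cK\ot\cH_0$ we have
\[
F^0=\cos\vartheta(M)\begin{pmatrix}1\ot\tau&0\\0&1\ot\tau^*\end{pmatrix}
+\sin\vartheta(M)\begin{pmatrix}0&-\Phi^*\ot1\\ \Phi\ot1&0\end{pmatrix}.
\]
This is a Kasparov product of the cycles defined by $\Phi$ and $\tau$. The connection condition
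holds because $\sin\vartheta(M)(\KK(\cK)\ot1)\subset J$, and the positivity condition because
$\sin\vartheta(M)\ge0$. Since $\tau$ has index $1$, the class of $F^0$ is $\gamma$, which equals
$1$ by Proposition~\ref{prp:gamma}.

So $1$ is also the class of the block of $F^1$ on $\cK\ot\cH_1$. This representation is
tempered, because $\cH_1$ is.
\end{proof}

\begin{exa}
The theorem also says something about an amalgam $\Gamma=\Gamma_1*_{\Gamma_0}\Gamma_2$ of
discrete quantum groups. Its Drinfeld double $D=D(\Gamma)$ is given by
$L^\infty(D)=\ell^\infty(\Gamma)\ot L(\Gamma)$ and
$\Delta_D=\mathrm{Ad}(\Sigma W)_{23}\circ(\Delta\ot\hat\Delta)$ \cite{BV}. For central
projections $a,b,c\in\ell^\infty(\Gamma)$, the product $\Delta_D(c\ot1)(a\ot1\ot b\ot1)$
vanishes exactly when $\Delta(c)(a\ot b)$ does. Hence the projections $p_{\Gamma_i}\ot1$ define
open subgroups $D_i$, and condition~2 of Theorem~\ref{thm:exist} passes from $\Gamma$ to $D$. As
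$L(D_i)$ is generated by $L(\Gamma_i)$ and $L(\hat\Gamma)$, we get $D=D_1*_{D_0}D_2$. These
quantum groups are regular, since they contain the compact open subgroup $\hat\Gamma$.

The inclusion $L^\infty(D(\Gamma_i))\subset L^\infty(D_i)$ preserves coproducts and Haar weights.
It therefore maps tempered cycles of $D(\Gamma_i)$ to tempered cycles of $D_i$. We conclude that
\emph{$D(\Gamma)$ is $K$-amenable if $D(\Gamma_1)$ and $D(\Gamma_2)$ are}. This applies for
instance when $\Gamma_1$ and $\Gamma_2$ are finite.
\end{exa}

\section{The non-regular case}

Regularity is not stable under cocycle twists \cite{DC}, and the quantum $ax+b$ group of
\cite{BSV} is a twist of the classical one \cite{BGNT}. The following example, suggested by
these facts, starts from a quantum group in which the two $ax+b$ groups are exchanged.

\begin{thm}\label{thm:counter}
There are an amenable locally compact quantum group $G_1$ and an open subgroup $H$ such that
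$G=G_1*_HG_1$ has no non-zero tempered continuous representation. In particular $G$ is not
$K$-amenable.
\end{thm}

\begin{proof}
We use the bicrossed products of \cite[\S3]{BSV}. Let $\Gamma_1$, $\Gamma_2$ be closed subgroups
of a locally compact group $\Gamma$, with trivial intersection, such that $\Gamma_1\Gamma_2$ is
open and conull. They define a quantum group with function algebra
$\Gamma_2\ltimes L^\infty(\Gamma/\Gamma_2)$. Its full and reduced group $C^*$-algebras are the
full and reduced crossed products $C_0(\Gamma_1\backslash\Gamma)\rtimes\Gamma_1$. The closed span
of the slices $(\id\ot\omega)(\Sigma W)$ contains the compact operators, and strictly so if
$\Gamma_1\Gamma_2\ne\Gamma$.

Let $k=\mathbb Q_3$, and let $P=k\rtimes k^*$ act on $k$ by affine maps. Let $P_0$, $P_1$ be the
stabilizers of $0$ and $1$, and $N$ the group of translations. The pair $(P_0,N)$ gives the
classical group $H_1=\hat N\rtimes P_0\simeq k\rtimes k^*$. The pair $(P_0,P_1)$ gives a
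non-regular quantum group $H_2$. Both have group $C^*$-algebra $C_0(k)\rtimes k^*$. Let $G_1$ be
given by
\[
\Gamma=(P\times P)\rtimes\ZZ/2\ZZ,\qquad\Gamma_1=(P_0\times P_0)\rtimes\ZZ/2\ZZ,\qquad
\Gamma_2=N\times P_1,
\]
where $\ZZ/2\ZZ$ exchanges the factors. This is a matched pair: $\Gamma_1$ is the stabilizer of
$(0,0)\in k^2$, and $\Gamma_2$ acts freely on its orbit $k\times(k\setminus\{1\})$. We have
\[
C^*(G_1)=C_0(k^2)\rtimes\big((k^*\times k^*)\rtimes\ZZ/2\ZZ\big)=C^*_r(G_1),
\]
so $G_1$ is amenable. The indicator function of $P\times P$ in $L^\infty(\Gamma/\Gamma_2)$
defines the open subgroup $H_1\times H_2$, whose group $C^*$-algebra is
$C_0(k^2)\rtimes(k^*\times k^*)$. We put $H=(\ZZ_3\rtimes\ZZ_3^*)\times H_2$.

\smallskip\emph{The subgroup $\hat N\subset H_1$ acts trivially in every continuous
representation of $G_1$.} The regular representation of $H_2$ is not continuous. Otherwise we
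would have $(\KK\ot1)W(1\ot\KK)\subset\KK\ot\KK$, and all slices of $\Sigma W$ would be compact.
Since $\{0\}$ is a null set in $k$, this representation is a multiple of the unique irreducible
representation $\pi_0$ of the ideal $C_0(k^*)\rtimes k^*\simeq\KK$. Continuity passes to direct
sums and to subrepresentations. Hence a continuous representation of $H_2$ does not contain
$\pi_0$, that is, it vanishes on $C_0(k^*)$.

A continuous representation of $G_1$ restricts to a continuous representation of $H_2$, because
the restriction map $C_0(G_1)\to C_0(H_1)\ot C_0(H_2)\to C_0(H_2)$ is onto. So its spectral
measure on $k^2$ is carried by $k\times\{0\}$. By covariance under $\ZZ/2\ZZ$ it is carried by
$\{(0,0)\}$. As multipliers of $C^*(G_1)$, the elements of $\hat N$ are the characters of the
first coordinate of $k^2$. They are equal to $1$ at the origin, which proves the claim.

\smallskip\emph{Conclusion.} Let $b=1/3\in k\simeq\hat N$. As $1/3$ and $2/3$ are not in
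$\ZZ_3$, we have $E_H(b^i)=0$ for $i=\pm1,\pm2$. Let $b_1$, $b_2$ be the two copies of $b$ in
$G$, and put $x=b_1b_2$, $y=b_1^2b_2^2$. A non-trivial reduced word in $x^{\pm1}$, $y^{\pm1}$ is
an alternating product of at least two elements $b_1^i$, $b_2^i$ with $i=\pm1,\pm2$. By
Theorem~\ref{thm:exist} it is killed by the faithful expectation $E_H$. Therefore $x$ and $y$
generate the reduced $C^*$-algebra of a free group in $L(G)$, and Kesten's theorem \cite{Ke}
gives
\[
\|\lambda(x+x^*+y+y^*)\|=2\sqrt3<4.
\]
In a continuous representation of $G$ the same element acts as $4$. So such a representation is
zero if it is tempered. A cycle representing $1$ has index $1$, hence is non-zero, and $G$ is
not $K$-amenable.
\end{proof}

\begin{rem}
The conclusion is the same if one allows cycles on arbitrary representations, as the wording of
\cite[\S1]{Ve} suggests. Call a vector $\xi$ continuous if
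$(1\ot S)X(\xi\ot1)\subset\cH\ot S$. Such vectors form a subrepresentation, because
\[
X(\omega\xi\ot1)=(\id\ot\id\ot\omega)(\id\ot\Delta)(X(\xi\ot1))
\quad\text{and}\quad[(1\ot S)\Delta(S)]=S\ot S.
\]
A cycle $(\cH,X,F)$ of index $1$ has a non-zero vector $\xi\in\ker F$. For $s\in S$,
\[
(F\ot s)X(\xi\ot1)=(1\ot s)(F\ot1-\delta(F))X(\xi\ot1)\in\cH\ot S.
\]
As $1-F^2$ is compact, $\xi$ is continuous. So $X$ is not tempered.
\end{rem}

\begin{rem}
In this example $\ell^2(G/H)$ is tempered, hence not continuous, and it is
Proposition~\ref{prp:gamma} that fails. On the other hand, the unitizations of $C^*(G)$ and
$C^*_r(G)$ are the full and reduced amalgamated free products of the same unital $C^*$-algebras,
with faithful expectations. By \cite{FG1} the canonical map between two such free products is a
$KK$-equivalence, and hence so is $\lambda:C^*(G)\to C^*_r(G)$. The characterization of
$K$-amenability by the invertibility of $[\lambda]$ \cite[Thm.~1.4]{Ve} thus does not extend
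from discrete to arbitrary locally compact quantum groups.
\end{rem}

\end{document}
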